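# The cascade of orthogonal roots and a counterexample to a conjecture of Lakshmibai–Mehta–Parameswaran

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/P$ be a flag variety in characteristic $p>0$. Lakshmibai, Mehta and Parameswaran conjectured that $X\times X$ has a Frobenius splitting which vanishes along the diagonal to the largest possible order, $(p-1)\dim X$. We show that this is false, in every characteristic, for the full flag varieties of types $E_7$ and $E_8$. Kostant used the cascade of orthogonal roots to find the lowest order term of a matrix coefficient of Lipsman–Wolf. His method turns vanishing along the diagonal into a bound on poles. We apply that bound on a family of rational curves which meet the diagonal three times.

**MSC (2020) codes:** 14M15, 13A35, 20G05.

## 1. Introduction

**1.1.** Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a simply connected semisimple group over $\Bbbk$, with maximal torus $T$ and Borel subgroup $B\supset T$. The roots of $B$ are positive, and the simple roots $\alpha_i$ are numbered as in Bourbaki. Write $\rho$ for the half sum of the positive roots, $w_0$ for the long element of the Weyl group, and $x_\gamma:\Bbbk\to U_\gamma$ for the root subgroup of a root $\gamma$.

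If $Y$ is a smooth connected projective variety, the Cartier operator gives an additive map
$$\operatorname{tr}:H^0(Y,\omega_Y^{1-p})\to\Bbbk .$$
It is invariant under automorphisms of $Y$, and $\operatorname{tr}(c^p\sigma)=c\operatorname{tr}\sigma$. The Frobenius splittings of $Y$ are the sections of trace $1$. Suppose $\mathbb A^n$ is open in $Y$ and $\sigma=F\,(dx_1\cdots dx_n)^{1-p}$ there. Then
$$(\operatorname{tr}\sigma)^p=\text{the coefficient of }(x_1\cdots x_n)^{p-1}\text{ in }F. \tag{1.1}$$
See [MR] and [BK, §1.3].

A splitting of $X\times X$ vanishes along the diagonal to order at most $(p-1)\dim X$. Equality holds exactly when the splitting lifts to the blow-up of the diagonal compatibly with the exceptional divisor.

**Conjecture** ([LMP, §2.4]; see also [BK, §2.C]). *For every flag variety $X=G/P$, some splitting of $X\times X$ vanishes along the diagonal to order $(p-1)\dim X$.*

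We prove the following.

**Theorem A.** *Let $G$ be of type $E_7$, and let $P\supset B$ be the parabolic subgroup whose Levi factor has simple roots $\alpha_2,\alpha_7$, so that $\dim G/P=61$. For every $p$, each splitting of $G/P\times G/P$ vanishes along the diagonal to order at most*
$$\left(61-\tfrac13\right)(p-1).$$
*Thus the conjecture is false for $G/P$. It is also false, for every $p$, for the full flag varieties of types $E_7$ and $E_8$.*

**1.2.** The conjecture was made in order to prove, in positive characteristic, Wahl's conjecture [W] on Gaussian maps. Kumar [Ku] had proved the latter in characteristic zero.

The splitting conjecture was verified for Grassmannians in [MP], for symplectic and orthogonal Grassmannians in [LRS], for minuscule varieties in [BL], and for cominuscule varieties in [P], in some cases assuming $p\neq2$. Lauritzen and Thomsen [LT] proved it in type $A$, and Thomsen [T] in type $C$. Hague [H] restated it in terms of the PBW filtration and proved it for $G_2$ when $p\ge 11$.

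**Remark 1.** Theorem A does not contradict Wahl's conjecture. We make no claim about types other than $E_7$ and $E_8$.

**1.3.** From now until §4.3, $G$ is of type $E_7$, so that $w_0=-1$. Kostant's cascade $\mathcal B$ consists of $\alpha_2,\alpha_3,\alpha_5,\alpha_7$ and the three roots
$$\begin{aligned}\theta&=2\alpha_1+2\alpha_2+3\alpha_3+4\alpha_4+3\alpha_5+2\alpha_6+\alpha_7,\\ \theta'&=\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6+\alpha_7,\\ \theta''&=\alpha_2+\alpha_3+2\alpha_4+\alpha_5 .\end{aligned}$$
These seven roots are strongly orthogonal, and by [K, Theorem 1],
$$w_0=\prod_{\beta\in\mathcal B}s_\beta. \tag{1.2}$$
For a dominant weight $\lambda$ put
$$d(\lambda)=\sum_{\beta\in\mathcal B}\lambda(\beta^\vee).$$

Over $\mathbb C$, Kostant [K, Theorems 8 and 9] shows that $d(\lambda)$ is the codegree, that is, the order of vanishing at the identity, of the Lipsman–Wolf matrix coefficient [LW]. He also shows that its lowest order term restricts to a monomial in the cascade directions. This matrix coefficient is the invariant section of $L_\lambda\boxtimes L_\lambda$ on $G/B\times G/B$, where $L_\lambda$ is the line bundle attached to $\lambda$. Our plan is to divide an arbitrary section by it, and to estimate the poles of the quotient in the cascade directions.

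Let $\Sigma(\lambda,m)$ be the $G$-module of sections of $L_\lambda\boxtimes L_\lambda$ which vanish to order at least $m$ along the diagonal. Theorem A comes from comparing the next two statements.

**Theorem 1.** *Every weight $\nu$ of $\Sigma(\lambda,m)$ satisfies*
$$\nu(\theta^\vee)\le 3\lambda(\alpha_1^\vee)+2\lambda(\alpha_4^\vee)+2\lambda(\alpha_6^\vee)+3\,(d(\lambda)-m). \tag{1.3}$$

**Theorem 2.** *Let $X=G/P$ be as in Theorem A. Any $G$-submodule of $H^0(X\times X,\omega^{1-p})$ which contains a splitting has a weight $\nu$ with $\nu(\theta^\vee)=34(p-1)$.*

Section 2 reduces Theorem 1 to the existence of certain loops in a subgroup of type $D_6\times A_1$. Section 3 constructs them. Theorems 2 and A are proved in Section 4.

## 2. Poles of a matrix coefficient along the cascade

**2.1.** Let $V$ be the Weyl module of highest weight $\lambda$, with highest weight vector $v_+$, and put $v_-=\dot w_0v_+$. A section $\sigma$ of $L_\lambda\boxtimes L_\lambda$ is a bilinear form on $V$, with value $\sigma(gv_+,g'v_+)$ over $(gB,g'B)$. Put
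$$f_\sigma(g)=\sigma(gv_+,gv_-),\qquad g\in G.$$
Since the $G$-orbit of $(B,w_0B)$ is dense, $f_\sigma=0$ only if $\sigma=0$.

Let $\mathcal O=\Bbbk[[t]]$. We say that an element of $G(\Bbbk((t)))$ has

- *type $\alpha_i$* if it lies in $G(\mathcal O)\,x_{\pm\alpha_i}(c/t)$ for some $c\in\Bbbk$;
- *type $\mathcal B$* if it lies in $G(\mathcal O)\prod_{\beta\in\mathcal B}x_{\pm\beta}(c_\beta/t)$ for some $c_\beta\in\Bbbk$.

The signs are arbitrary and independent, and the scalars may be zero.

**Lemma 1.** *Let $\sigma\in\Sigma(\lambda,m)$. If $g$ has type $\alpha_i$, then $f_\sigma(g)\in t^{-\lambda(\alpha_i^\vee)}\mathcal O$. If $g$ has type $\mathcal B$, then $f_\sigma(g)\in t^{m-d(\lambda)}\mathcal O$.*

**Proof.** Let $v$ be a vector of weight $\chi$ fixed by $U_{-\gamma}$, and let $c\ne0$. A computation in $SL_2$ gives
$$x_\gamma(c/t)\,v\in \Bbbk^\times\, t^{\chi(\gamma^\vee)}\,x_{-\gamma}(t/c)\,\dot s_\gamma v. \tag{2.1}$$
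The element $x_{\pm\alpha_i}(c/t)$ fixes one of $v_+,v_-$, and (2.1) applies to the other. This proves the first assertion.

Now write $g=g_1n$, with $g_1\in G(\mathcal O)$ and $n=\prod x_{\pm\beta}(c_\beta/t)$. Assume first that all $c_\beta\neq0$. Let $I\subset\mathcal B$ be the set of roots which occur with a minus sign, and put $w=\prod_{\beta\in I}s_\beta$. By (1.2), the product of the remaining reflections is $ww_0$. The factors of $n$ commute, so (2.1) gives, up to nonzero constants,
$$nv_+=t^{-d_+}n_+\dot wv_+,\qquad nv_-=t^{-d_-}n_-\dot wv_+ .$$
Here $d_++d_-=d(\lambda)$, and $n_\pm\in G(\mathcal O)$ are congruent to $1$ modulo $t$. The arc $(g_1n_+\dot wB,\;g_1n_-\dot wB)$ starts on the diagonal, so $\sigma$ has order at least $m$ along it. Hence $f_\sigma(g)\in t^{m-d(\lambda)}\mathcal O$.

The Laurent coefficients of $f_\sigma(g_1n)$ are polynomials in the $c_\beta$. The conclusion therefore holds for all $c_\beta$. QED

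**Lemma 2.** *Let $\gamma$ be a root and let $\kappa\in G(\mathcal O)$ satisfy $\kappa(0)=1$. Let $e$ be the $U_{-\gamma}$-coordinate of the tangent vector $\kappa'(0)$. If $c\in\Bbbk$ and $1+ce\neq0$, then*
$$x_\gamma(c/t)\,\kappa\in G(\mathcal O)\,x_\gamma(c'/t)\quad\text{for some }c'\in\Bbbk .$$

**Proof.** The product map from $T$ and the root subgroups, taken in any order, is étale at the identity. So we may write $\kappa=\kappa_1x_{-\gamma}(t\tilde e)$, where $\tilde e\in\mathcal O$ and $\tilde e(0)=e$. Here $\kappa_1$ is a product of an element of $T(\mathcal O)$ congruent to $1$ and of elements of $x_\delta(t\mathcal O)$ with $\delta\ne-\gamma$.

Since $G$ is simply laced, the commutator formula shows that $x_\gamma(c/t)$ conjugates each of these factors into $G(\mathcal O)$. It remains to note that, with $u=1+c\tilde e\in\mathcal O^\times$,
$$\begin{pmatrix}1&c/t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t\tilde e&1\end{pmatrix}=\begin{pmatrix}u&0\\t\tilde e&u^{-1}\end{pmatrix}\begin{pmatrix}1&c/(ut)\\0&1\end{pmatrix},$$
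and that $c/(ut)\in c/(u(0)t)+\mathcal O$. QED

**2.2.** Let $K\supset T$ be the connected subgroup whose roots are those with even coefficient of $\alpha_6$. It has type $D_6\times A_1$, and the $A_1$ factor has root $\alpha_7$. Choose standard coordinates for $D_6$ by
$$\begin{aligned}-\theta&=\varepsilon_1-\varepsilon_2,&\alpha_1&=\varepsilon_2-\varepsilon_3,&\alpha_3&=\varepsilon_3-\varepsilon_4,\\ \alpha_4&=\varepsilon_4-\varepsilon_5,&\alpha_2&=\varepsilon_5-\varepsilon_6,&\alpha_5&=\varepsilon_5+\varepsilon_6.\end{aligned}$$
Then
$$\theta'=-\varepsilon_1-\varepsilon_2,\qquad\theta''=\varepsilon_3+\varepsilon_4,\qquad\alpha_6=-\tfrac12(\varepsilon_1+\dots+\varepsilon_6+\alpha_7).$$
Up to signs, the cascade is thus $\{\varepsilon_1\pm\varepsilon_2,\ \varepsilon_3\pm\varepsilon_4,\ \varepsilon_5\pm\varepsilon_6,\ \alpha_7\}$.

Let $Q\subset K$ be the parabolic subgroup whose roots $\delta$ satisfy $\delta(\alpha_6^\vee)\ge0$. It normalizes $U_{\alpha_6}$. The roots of $K$ not in $Q$ are $\alpha_7$ and the $\varepsilon_i+\varepsilon_j$.

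A *loop* is an element of $G(\Bbbk(z))$. Its type at a point $z_0\in\Bbbk$ refers to its expansion in $t=z-z_0$. Call a loop $\Gamma\in K(\Bbbk(z))$ *admissible* if $\Gamma(\infty)=1$ and there are eight distinct points of $\Bbbk$, called *special*, such that $\Gamma$ has

- type $\mathcal B$ at $z_1,z_2,z_3$,
- type $\alpha_1$ at $q_1,q_2,q_3$,
- type $\alpha_4$ at $r_1,r_2$,

and is regular everywhere else.

**Theorem 3.** *Let $\Gamma$ run over the admissible loops, and let $y_1\ne y_2$ run over the nonspecial points of $\Bbbk$. Then the pairs $(\Gamma(y_1)Q,\Gamma(y_2)Q)$ are dense in $K/Q\times K/Q$.*

**2.3.** We now deduce Theorem 1 from Theorem 3.

**Proof of Theorem 1.** Write $\alpha=\alpha_6$, and let $\ell_0$ be the right side of (1.3). Assume $\Sigma(\lambda,m)\ne0$, and let $\ell$ be the largest value of $\nu(\theta^\vee)$ on its weights. Suppose that $\ell>\ell_0$.

The roots $\theta$ and $-\alpha$ are conjugate under the Weyl group. So the subspace $\Sigma_0\subset\Sigma(\lambda,m)$ on which $\alpha^\vee$ has weight $-\ell$ is nonzero, and $-\ell$ is the least such weight. Hence $\Sigma_0$ is stable under the parabolic subgroup $P_\alpha\subset G$ with roots $\{\gamma:\gamma(\alpha^\vee)\le0\}$. For $\sigma\in\Sigma_0$ one has
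$$f_\sigma(\alpha^\vee(s)g)=s^\ell f_\sigma(g). \tag{2.2}$$

In the $SL_2$ belonging to $\alpha$, consider the loop
$$h(z)=\begin{pmatrix}(z-1)^{-1}&-z^{-1}\\0&z-1\end{pmatrix}.$$
It is regular on $\Bbbk\setminus\{0,1\}$. At $0$ it lies in $G(\mathcal O)x_\alpha(1/t)$, and at $1$ it lies in $G(\mathcal O)x_{-\alpha}(-1/t)$. At infinity, $\alpha^\vee(z)h(z)$ is regular with value $g_0=x_\alpha(-1)$.

Let $n\in K$ represent the element $-1$ of the Weyl group of $K$. Then $Q$ and $nQn^{-1}$ are opposite, so $\kappa\mapsto(\kappa^{-1}Q,\kappa^{-1}nQ)$ is an open map from $K$ to $K/Q\times K/Q$. After an affine change of $z$ we may take $y_1=0$ and $y_2=1$ in Theorem 3. Thus, for a dense set of $\kappa\in K$, there is an admissible $\Gamma$ with
$$\kappa\Gamma(0)\in Q,\qquad\kappa\Gamma(1)\in nQ. \tag{2.3}$$

Put $\tilde\Gamma=h\kappa\Gamma$. At the special points $\tilde\Gamma$ has the same types as $\Gamma$. We claim that it has type $\alpha_6$ at $0$ and $1$. Near either point, write $\kappa\Gamma$ as an element of $K(\mathcal O)$ congruent to $1$, times its value at that point. Since $\pm\alpha$ are not roots of $K$, Lemma 2 applies with $e=0$. By (2.3), the inverse of the value conjugates $U_\alpha$ (at $0$), or $U_{-\alpha}$ (at $1$), onto $U_\alpha$. This proves the claim.

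Let $\sigma\in\Sigma_0$. By Lemma 1, the orders of the rational function $f_\sigma(\tilde\Gamma(z))$ at the finite points add up to at least $-\ell_0$. By (2.2),
$$z^\ell f_\sigma(\tilde\Gamma(z))\big|_{z=\infty}=f_\sigma(g_0\kappa).$$
Since $\ell>\ell_0$, the function is zero, and so $f_\sigma(g_0\kappa)=0$. It follows that every $f_\sigma$ with $\sigma\in\Sigma_0$ vanishes on $P_\alpha g_0K$.

This double coset is dense, because $\operatorname{Lie}P_\alpha+\operatorname{Ad}(g_0)\operatorname{Lie}K=\operatorname{Lie}G$. Indeed, let $\gamma(\alpha^\vee)=1$. One of $\gamma,\gamma-\alpha$ is a root of $K$, and $\operatorname{Ad}(g_0)$ sends its root vector to $\pm e_\gamma$ modulo $\operatorname{Lie}P_\alpha$. The vector $e_\alpha$ is obtained in the same way from the coroot $\alpha_5^\vee$, since $\alpha(\alpha_5^\vee)=-1$. Hence $\Sigma_0=0$, a contradiction. QED

## 3. A construction of admissible loops

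**3.1.** We use $6\times6$ matrices divided into $2\times2$ blocks, and put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The roots $\varepsilon_i-\varepsilon_j$ give a homomorphism $SL_6\to Q$. The roots $\varepsilon_i+\varepsilon_j$ give an abelian group $\{e(A)\}$, indexed by the space $\operatorname{Alt}$ of alternating matrices. Their negatives give a group $\{e^-(\Theta)\}$. In $SO_{12}$ these elements are
$$\begin{pmatrix}g&0\\0&g^{-T}\end{pmatrix},\qquad\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\ \Theta&1\end{pmatrix}.$$
In particular $g\,e(A)\,g^{-1}=e(gAg^T)$.

The open cell of $K/Q$ consists of the points $e(A)x_{\alpha_7}(c)Q$. The element $e^-(\Theta)$ acts on it, where defined, by $A\mapsto A(1+\Theta A)^{-1}$.

Given distinct points $z_1,z_2,z_3$, let $\mathcal R$ be the span of the functions $1/(z-z_j)$. By Cauchy's determinant, an element of $\mathcal R$ may be given arbitrary values at any three other points. Write
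$$f[y,q]=\frac{f(y)-f(q)}{y-q}.$$
If $f\in\mathcal R$ has residues $f_j$, then
$$\sum_j\frac{f_j}{(y-z_j)(z_j-q)}=f[y,q]. \tag{3.1}$$

When the poles are allowed to move, three functions can each be given a fourth value. This is the classical simultaneous interpolation of Hermite–Padé type.

**Lemma 3.** *Let $S_1,S_2,S_3\subset\Bbbk$ have four elements each. For general functions $\phi_i:S_i\to\Bbbk$, there are distinct $z_1,z_2,z_3$ outside the $S_i$, and $f_1,f_2,f_3\in\mathcal R$, with $f_i|_{S_i}=\phi_i$.*

**Proof.** For a polynomial $\Pi$ of degree at most $3$, put
$$\ell_i(\Pi)=\sum_{s\in S_i}\frac{\phi_i(s)\Pi(s)}{\prod_{s'\in S_i\setminus\{s\}}(s-s')}.$$
This is the coefficient of $z^3$ in the polynomial $\Pi_i$ of degree at most $3$ which agrees with $\phi_i\Pi$ on $S_i$. Every linear functional on polynomials of degree at most $3$ has this form for a unique $\phi_i$. So for general $\phi_i$, the common kernel of $\ell_1,\ell_2,\ell_3$ is spanned by a general cubic $\Pi$. Let the $z_j$ be its roots, and take $f_i=\Pi_i/\Pi$. QED

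**3.2.** The parameters of the construction are:

- ten distinct points $z_j,q_k,r_l,y_i$;
- seven functions $a_1,a_2,a_3,b_1,b_2,b_3,c\in\mathcal R$, one for each root of the cascade, with $a_3$ regular at $z_3$;
- scalars $\xi_1,\xi_2,\xi_3,\eta_1,\eta_2$, and a scalar $\zeta$ which enters in §3.3.

They form an irreducible variety. Define rows $u_k,m_l$ and columns $w_l$ of length two by
$$u_k=\xi_k\,(-b_1(q_k),\,1),\qquad m_l=(-b_2(r_l),\,1),\qquad w_l=\eta_l\binom1{b_3(r_l)}.$$
Define a $2\times2$ matrix $S$, a column $\mu$ of length four, and a $4\times2$ matrix $R$ by
$$S(z)=\sum_{l}\frac{w_lm_l}{z-r_l},\qquad \mu(q)=\binom I{S(q)}\binom1{b_2(q)},\qquad R(z)=\sum_k\frac{\mu(q_k)u_k}{z-q_k}.$$
Thus
$$\mu(q)=\begin{pmatrix}1\\b_2(q)\\ b_2[q,r_1]\,w_1+b_2[q,r_2]\,w_2\end{pmatrix}. \tag{3.2}$$
Put
$$g=\begin{pmatrix}I&0\\R&g'\end{pmatrix},\qquad g'=\begin{pmatrix}I&0\\S&I\end{pmatrix}.$$
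Let $b$ be the block diagonal matrix with blocks $\begin{pmatrix}1&0\\b_i&1\end{pmatrix}$. Let $D_j$ be the residue at $z_j$ of $\operatorname{diag}(a_1J,a_2J,a_3J)$. Finally, put
$$A(z)=\sum_j\frac{g(z_j)D_j\,g(z_j)^T}{z-z_j},\qquad \Gamma_0=e(A)\,g\,b\,x_{\alpha_7}(c). \tag{3.3}$$

**Lemma 4.** *The loop $\Gamma_0$ is admissible.*

**Proof.** It equals $1$ at infinity and is regular away from the special points.

At $z_j$, the matrices $g$ and $A-gD_jg^T/t$ are regular, and
$$\Gamma_0=e(A-gD_jg^T/t)\;g\cdot e(D_j/t)\,b\,x_{\alpha_7}(c). \tag{3.4}$$
The last three factors form a product of commuting root elements for the cascade, with at most simple poles. So $\Gamma_0$ has type $\mathcal B$ there.

At $r_l$, write $g=\begin{pmatrix}I&0\\R&I\end{pmatrix}\operatorname{diag}(I,g')$. Only the second factor has a pole. It lies in an abelian group normalized by $b$. After conjugation by $b^{-1}$ its residue is $\eta_lE_{54}$, where $E_{ij}$ is a matrix unit. So $\Gamma_0$ has type $\alpha_4$ there.

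At $q_k$, write $g=\operatorname{diag}(I,g')\begin{pmatrix}I&0\\g'^{-1}R&I\end{pmatrix}$. The same argument gives the residue $\xi_kE_{32}$. So $\Gamma_0$ has type $\alpha_1$ there. QED

Since $g$ and $b$ take values in $Q$, one has $\Gamma_0(y)Q=e(A(y))x_{\alpha_7}(c(y))Q$. The values $c(y_1),c(y_2)$ are arbitrary and affect nothing else. So we need only follow the point $(A(y_1),A(y_2))$ of the $30$-dimensional space $\operatorname{Alt}^2$.

**3.3.** We use $\zeta$ to insert a pole in the direction $-\alpha_5$ at $z_3$. This is a step of the dressing method of [ZS].

By (3.4), near $z_3$ we have $\Gamma_0=\gamma(t)n(t)$. Here $\gamma\in K(\mathcal O)$, and $n$ is a product of elements $x_{\pm\beta}(c_\beta/t)$. Since $a_3$ is regular at $z_3$, the root $\alpha_5$ does not occur in $n$. Put
$$\Gamma=\gamma(0)\,x_{-\alpha_5}\!\left(\frac{\zeta}{z-z_3}\right)\gamma(0)^{-1}\,\Gamma_0 .$$
By Lemma 2, applied to $\gamma(0)^{-1}\gamma(t)$, the loop $\Gamma$ is admissible whenever $1+\zeta e\ne0$. Here $e$ is a regular function of the other parameters.

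Let $A^\circ$ be the value at $z_3$ of $A-gD_3g^T/(z-z_3)$, and let $\Lambda$ consist of the last two rows of $g(z_3)^{-1}$. Up to the sign of $\zeta$, the new factor is
$$e(A^\circ)\;e^-\!\left(\frac{\zeta\,\Lambda^TJ\Lambda}{z-z_3}\right)e(-A^\circ).$$
To first order in $\zeta$, it changes $A(y_i)$ by $\pm\zeta\,\delta A_i$, where
$$\delta A_i=\frac{\Delta_i\,\Lambda^TJ\Lambda\,\Delta_i}{y_i-z_3},\qquad\Delta_i=A(y_i)-A^\circ. \tag{3.5}$$

**3.4.** For $(A_1,A_2)\in\operatorname{Alt}^2$, take the lower left $4\times2$ block of each $A_i$ and multiply it on the right by $J^{-1}$. Placing the results side by side gives a $4\times4$ matrix $C$. Let $Z\subset\operatorname{Alt}^2$ be the locus $\operatorname{rank}C\le2$. It is irreducible of dimension $26$.

For rows $\pi=(\pi_1,\pi_2)$ and $u$, write $\pi\otimes u$ for the row $(\pi_1u,\pi_2u)$. By (3.1) and (3.3), the pair $(A(y_1),A(y_2))$ has
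$$C=\sum_k\mu(q_k)\,\big(\pi(q_k)\otimes u_k\big),\qquad \pi(q)=\big(a_1[y_1,q],\,a_1[y_2,q]\big). \tag{3.6}$$

The other blocks are as follows. One has $A_{11}(y_i)=a_1(y_i)J$. Up to terms which are quadratic in the $u_k$,
$$A_{22}(y_i)=a_2(y_i)J,\qquad A_{32}(y_i)J^{-1}=T_i:=\sum_la_2[y_i,r_l]\,w_lm_l. \tag{3.7}$$
The function $a_3$ enters $A(z)$ only through the term $\operatorname{diag}(0,0,a_3(z)J)$. Hence the two blocks $A_{33}(y_i)$ can be changed at will without affecting the others.

**Theorem 4.** *The pairs $(A(y_1),A(y_2))$ obtained with $\xi_3=\zeta=0$ are dense in $Z$.*

**Proof.** They lie in $Z$ by (3.6). Suppose that a nonzero function on $Z$ vanishes on all of them. Replace $u_k$ by $su_k$ and take the lowest order term in $s$. This shows that the component of the function of lowest degree in $C$ vanishes on the pairs obtained by dropping the terms quadratic in the $u_k$. So it is enough to prove that these truncated pairs are dense. We may also ignore $A_{33}$.

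We must then show that
$$\big(a_1(y_1),\,a_1(y_2),\,a_2(y_1),\,a_2(y_2),\,C,\,T_1,\,T_2\big) \tag{3.8}$$
is a general point of an irreducible variety of dimension $4+12+8=24$. The point (3.8) is a function of the following $26$ quantities:

- the six points $y_i,q_k,r_l$, where now $i,k,l\in\{1,2\}$;
- the values of $a_1$ at the $y_i,q_k$, of $a_2$ at the $y_i,r_l$, and of $b_2$ at the $q_k,r_l$;
- the entries of $u_1,u_2,w_1,w_2$.

These quantities are algebraically independent, by Lemma 3 and the freedom in $b_1,b_3,\xi_k,\eta_l$. It therefore suffices to show that, when they are general, they are determined up to finitely many choices by (3.8) together with $q_1,q_2$.

The pencil spanned by $T_1,T_2$ has exactly two singular members up to scale, namely the $w_lm_l$. So, up to order, we know the two summands in (3.7), the numbers $b_2(r_l)$, and the lines $\Bbbk w_l$.

In the same way, the row space of $C$ contains exactly two lines of decomposable tensors, spanned by the $\pi(q_k)\otimes u_k$. The first entry of $\mu(q_k)$ is $1$. So, up to order, we know $\mu(q_k)$ and $\pi(q_k)\otimes u_k$.

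By (3.2) we now know $b_2(q_k)$, and then the four vectors $w_l/(q_k-r_l)$. As $q_1,q_2$ are given, this determines $r_l$ and $w_l$. Hence we know the numbers $\tau_{il}=a_2[y_i,r_l]$. The four equations
$$a_2(y_i)-a_2(r_l)=\tau_{il}\,(y_i-r_l)$$
are linear in the unknowns $y_1,y_2,a_2(r_1),a_2(r_2)$. Their determinant is $\pm\det(\tau_{il})\ne0$, so these unknowns are determined.

Finally, since $a_1(y_1)\neq a_1(y_2)$, the ratio of the two entries of $\pi(q_k)$ determines $a_1(q_k)$. Then $u_k$ is determined as well. QED

**3.5.** Fix general parameters with $\xi_3=\zeta=0$. Then $C$ has rank $2$, the variety $Z$ is smooth at the corresponding point, and its normal space there is
$$\mathcal N=\operatorname{Hom}(\ker C,\operatorname{coker}C),\qquad\dim\mathcal N=4.$$
We record one fact from the preceding proof. If $\pi$ is proportional to neither $\pi(q_1)$ nor $\pi(q_2)$, then no nonzero $\pi\otimes u$ lies in the row space of $C$. Therefore
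$$u\mapsto(\pi\otimes u)|_{\ker C}\quad\text{is an isomorphism onto }(\ker C)^*. \tag{3.9}$$

**Lemma 5.** *Let $q_3$ vary, and let $b_1$ vary with $b_1(q_1),b_1(q_2)$ fixed. The classes in $\mathcal N$ of the multiples of $\partial C/\partial\xi_3$ are then dense in the cone of maps of rank at most one.*

**Proof.** By (3.6), these multiples are the matrices $\mu(q_3)(\pi(q_3)\otimes u)$, where $u$ is any row with nonzero second entry. The function $\pi$ is not projectively constant, so (3.9) applies to $\pi(q_3)$ for all but finitely many $q_3$.

It remains to see that the class of $\mu(q)$ in $\operatorname{coker}C$ is not projectively constant. For this it is enough that the $\mu(q)$ span $\Bbbk^4$. By (3.2), we need the functions $1$, $b_2(q)$, $b_2[q,r_1]$, $b_2[q,r_2]$ to be independent.

The last three lie in $\mathcal R$. Let $b_{2j}\ne0$ be the residues of $b_2$, and use the basis $b_{2j}/(q-z_j)$ of $\mathcal R$. The three coordinate vectors are $(1)_j$, $\big((z_j-r_1)^{-1}\big)_j$ and $\big((z_j-r_2)^{-1}\big)_j$. They are independent. QED

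**Lemma 6.** *The class of $(\delta A_1,\delta A_2)$ in $\mathcal N$ is nonzero.*

**Proof.** Put $s_i=a_3(y_i)-a_3(z_3)$. These are independent linear coordinates on the two-dimensional space of functions $a_3$. The matrix $C$ does not depend on $a_3$, and $\Delta_i$ depends on it only through the term $\operatorname{diag}(0,0,s_iJ)$. It suffices to show that the coefficient of $s_1$ in the class is nonzero.

Let $\Delta$ be the first block column of $\Delta_1$. The last block of $\Lambda$ is $I$. So by (3.5), the coefficient of $s_1$ is represented, up to a nonzero scalar, by the map
$$\Bbbk^2\oplus\Bbbk^2\to\Bbbk^2\oplus\Bbbk^2,\qquad(v_1,v_2)\mapsto(0,\ \Lambda\Delta J^{-1}v_1).$$
By (3.9) with $\pi=(1,0)$, the kernel of $C$ projects onto the first summand. Since $b_2(q_1)\ne b_2(q_2)$, the image of $C$ meets $0\oplus\Bbbk^2$ trivially. So we need only show that $\Lambda\Delta\ne0$.

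Now $\Lambda\Delta$ is linear in the residues of $a_1$. The coefficient of the residue at $z_1$ is
$$\left(\frac1{y_1-z_1}-\frac1{z_3-z_1}\right)\Lambda\binom I{R(z_1)}J .$$
One has $\Lambda\binom I{R(z_3)}=0$, and the last two blocks of $\Lambda$ are $-S(z_3)$ and $I$. Hence
$$\Lambda\binom I{R(z_1)}=\sum_{k=1}^2\left(\frac1{z_1-q_k}-\frac1{z_3-q_k}\right)\big(S(q_k)-S(z_3)\big)\binom1{b_2(q_k)}u_k .$$
The pairs $w_1,w_2$ and $m_1,m_2$ are each independent, so $S(q_k)-S(z_3)$ is invertible. Since $u_1,u_2$ are independent, the sum is nonzero. QED

**3.6.** We finish by taking a lowest order term along $Z$.

**Proof of Theorem 3.** Suppose that a nonzero polynomial $F$ on $\operatorname{Alt}^2$ vanishes at all the pairs coming from the admissible loops of §3.3. Let $F_{(r)}$ be its lowest order term along the locus $\operatorname{rank}C=2$. This is a nonzero section of the $r$-th symmetric power of the conormal bundle, for some $r\ge0$. By Theorem 4, at general parameters with $\xi_3=\zeta=0$ it is a nonzero polynomial on $\mathcal N$.

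Move from such parameters along the line $\xi_3=s\xi$, $\zeta=s\zeta_0$. For all but finitely many $s$ the loop is admissible and its values lie in the open cell. So $F$ vanishes along the resulting arc. The coefficient of $s^r$ shows that $F_{(r)}$ vanishes on the class of the tangent vector of the arc.

The variations in Lemma 5 change neither the starting point nor $\delta A_i$. Let $\delta\in\mathcal N$ be the nonzero class of Lemma 6. Then $F_{(r)}$ vanishes on $\phi+\zeta_0\delta$ for every $\phi$ of rank at most one and every $\zeta_0$.

These elements are dense in $\mathcal N$. Indeed, the polar form of the $2\times2$ determinant is nondegenerate in every characteristic. So for general $\psi\in\mathcal N$ the polynomial $\det(\psi-\zeta_0\delta)$ is not constant in $\zeta_0$, and it has a root. Thus $F_{(r)}=0$ on $\mathcal N$, a contradiction. QED

This completes the proof of Theorem 1.

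## 4. Frobenius splittings

**4.1.** Let $X=G/P$ be as in Theorem A, and let $U_P$ be the unipotent radical of $P$. The roots $\gamma$ with $\gamma(\theta^\vee)>0$ define a normal subgroup $N\subset U_P$, and the other roots of $U_P$ define a complement $U'$. The roots of $N$ are $\theta$ and $32$ roots with $\gamma(\theta^\vee)=1$. Hence
$$\sum_{\gamma\in N}\gamma(\theta^\vee)=34. \tag{4.1}$$

**Proof of Theorem 2.** Let $M$ be a submodule containing a splitting. The trace is $T$-invariant, so it kills every weight space of nonzero weight. Hence $M$ contains a $T$-invariant section $\sigma$ with $\operatorname{tr}\sigma\ne0$.

Put $x_-=w_0P$. The map
$$N\times U'\times U_P\to X\times X,\qquad(n,u',u)\mapsto(nu'x_-,\ nux_-)$$
is an open embedding of an affine space. Use root coordinates on each factor, with $n=\prod x_\gamma(t_\gamma)$. The coordinate volume form $dx$ is unique up to a scalar, so it is $N$-invariant. Write $\sigma=F\,(dx)^{1-p}$. Then $F(n,u',u)$ is the coefficient of $(dx)^{1-p}$ in $n^{-1}\sigma$ at the point $(1,u',u)$.

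Expand $n^{-1}\sigma=\sum_at^a\sigma_a$. Each $\sigma_a$ lies in $M$ and has weight $\sum a_\gamma\gamma$. By (1.1), $\sigma_a\neq0$ when all $a_\gamma=p-1$. Now apply (4.1). QED

**4.2.** We can now compare the two bounds.

**Proof of Theorem A for $E_7$.** The line bundle $\omega_X^{1-p}$ pulls back to $L_\lambda$ on $G/B$, where
$$\lambda=(p-1)(2\rho-\alpha_2-\alpha_7).$$
The heights of the cascade roots are $17,9,5,1,1,1,1$, with sum $35$. Therefore
$$d(\lambda)=66(p-1),\qquad\lambda(\alpha_1^\vee)=2(p-1),\qquad\lambda(\alpha_4^\vee)=\lambda(\alpha_6^\vee)=3(p-1).$$

Suppose that a splitting of $X\times X$ vanishes to order $m$ along the diagonal. The $G$-module it generates embeds in $\Sigma(\lambda,m)$. Theorems 1 and 2 give
$$34(p-1)\le18(p-1)+3\big(66(p-1)-m\big).$$
That is, $m\le\frac{182}3(p-1)$, as asserted.

A splitting of $G/B\times G/B$ with maximal vanishing along the diagonal induces one of $G/P\times G/P$ with maximal vanishing ([LMP, Proposition 2.3]; see also [LT, §1]). So the conjecture is false for $G/B$ as well. QED

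**4.3.** It remains to pass from $E_7$ to $E_8$.

**Proof of Theorem A for $E_8$.** Let $Y$ and $Y'$ be the full flag varieties of types $E_8$ and $E_7$, of dimensions $120$ and $63$. The maximal parabolic subgroup of type $E_7$ gives an open subset $\mathbb A^{57}\times Y'$ of $Y$.

Suppose that a splitting $\sigma$ of $Y\times Y$ vanishes to order $120(p-1)$ along the diagonal. On $\mathbb A^{57}\times\mathbb A^{57}$ use the coordinates $x$ of the first point and the difference $v$ of the two points. Write
$$\sigma=\sum_{a,b}x^av^b\,(dx\,dv)^{1-p}\,\sigma_{ab},\qquad\sigma_{ab}\in H^0(Y'\times Y',\omega^{1-p}).$$

The ideal of the diagonal is generated by the coordinates $v$ and the ideal of the diagonal of $Y'$. So $\sigma_{ab}$ vanishes along the diagonal of $Y'$ to order at least $120(p-1)-|b|$.

Take all entries of $a$ and $b$ equal to $p-1$. By (1.1), applied on the open cells, $\sigma_{ab}$ has trace $1$. It vanishes along the diagonal to order at least $63(p-1)$. This contradicts §4.2. QED
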